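\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ac}{\sigma_{\mathrm{ac}}}
\newcommand{\sing}{\sigma_{\mathrm{sing}}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\diag}{diag}
\let\Im\undefined
\let\Re\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Spectral stability on trees with finite cone type]{A short proof of spectral stability on trees with finite cone type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
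We give a short proof of the theorem of Keller, Lenz and Warzel that absolutely continuous spectrum on non regular trees of finite cone type survives small radially label symmetric potentials. The recursion for the Green function is read as a formula for the potential and solved by the inverse function theorem. This requires only a bound on the eigenvalues of one finite matrix. We also determine exactly where stability holds, namely on an explicit set containing all but finitely many points of the spectrum. An example shows that the original formulation, which admits every non zero interior point of the spectrum, is false at energies where two bands touch.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the adjacency operator $L$ on a rooted tree generated by a substitution on finitely many labels. Keller/Lenz/Warzel \cite{KLW} discovered that, if the tree is not regular, the absolutely continuous spectrum of $L$ withstands all small potentials which depend only on the label of a vertex and its distance to the root. Our purpose is to prove this in a simpler way.

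The proof has three steps. First, a factorization of the operator shows that any bounded solution of the usual recursion in the upper half plane yields the Green function. Second, the linearized recursion is given by a stochastic matrix multiplied by phases, and a maximum principle shows that its spectral radius is less than one. Third, the inverse function theorem solves the recursion for all small potentials and all nearby complex energies at once. As a by-product, the spectral densities are real analytic.

The statement itself needs a correction. Theorem~2 of \cite{KLW}, repeated in \cite{KLW3}, asserts stability on every compact subset of the interior of $\sigma(L)\setminus\{0\}$. \emph{In this form it is false.} Two bands may touch at a non zero energy, and arbitrarily small potentials then open a gap there. We give an example with two labels. The argument of \cite{KLW} does not cover such energies, and the version in Keller's thesis \cite[Theorem~2]{Ke} excludes them. We prove a necessary and sufficient condition for stability. Hence, we obtain the conclusion of \cite[Theorem~2]{KLW} for every tree and every compact set for which it is true.

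We turn to earlier work. The proofs of the stability theorem known to us are those of \cite{KLW,Ke}. Building on Froese/Hasler/Spitzer \cite{FHS}, they show that an iterate of the recursion contracts a hyperbolic metric. This involves an analysis of the angles between the components of a perturbation, followed by a study of uniqueness and continuity of fixed points. None of this is needed here. Random potentials on the same trees are treated in \cite{KLW2}.

Our tools have precedents. The implicit function theorem was used by Klein \cite{Kl} for random operators on regular trees and by Sadel \cite{Sa} for tree-strips of finite cone type. The matrix of our second step appears in \cite{Sa}, where, under an additional assumption, it is shown not to have the eigenvalue one for a dense open set of energies. It also governs the stability of the quadratic vector equation. There, the splitting into phase and modulus is due to Ajanki/Erd\H{o}s/Kr\"uger \cite{AEK}, and a normalization to a stochastic matrix is used by Huang/Su/Xu \cite{HSX}. Touching bands are known in that theory as cusps. Our maximum principle is the equality case in a theorem of Wielandt \cite{Wi}. The contribution of this paper is the resulting short proof, the converse and the counterexample.

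Section~\ref{s:model} contains the definitions and statements. The three steps are carried out in Lemma~\ref{l:factor}, Lemma~\ref{l:radius} and Proposition~\ref{p:inverse} of Sections~\ref{s:green}, \ref{s:poly} and~\ref{s:map}. The theorems are deduced in Section~\ref{s:proofs}. No result of \cite{KLW} is assumed.

\section{Models and Results}\label{s:model}

Fix a finite set $\A$ of labels and a matrix $M:\A\times\A\to\N_0$ such that
\begin{itemize}
\item[(M1)] $M_{j,j}\ge1$ for every $j\in\A$,
\item[(M2)] some power of $M$ has only positive entries.
\end{itemize}
Let $\T$ be a rooted tree with labeled vertices in which each vertex of label $j$ has exactly $M_{j,k}$ forward neighbors of label $k$. It is determined by $M$ and the label of the root $o$. We write $V$ for the vertex set, $a(x)$ for the label of $x$, $|x|$ for its distance to $o$ and $S_x$ for the set of its forward neighbors. Throughout, $\T$ is assumed to be \emph{non regular}, i.e., the row sums of $M$ are not all equal. The adjacency operator on $\ell^2(V)$ is
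\[
(L\varphi)(x)=\sum_{y\sim x}\varphi(y).
\]
Bounded functions on $V$ are identified with multiplication operators.

Let $\h=\{z\in\C\mid \Im z>0\}$. We consider the system
\begin{equation}\label{e:system}
-\frac1{h_j}=z+\sum_{k\in\A}M_{j,k}h_k,\qquad j\in\A,
\end{equation}
and define
\[
\Sigma:=\{E\in\R\setminus\{0\}\mid \text{\eqref{e:system} with $z=E$ has a solution }h\in\h^{\A}\}.
\]
In the notation of \cite{KLW} this is $\Sigma_1\setminus\{0\}$. The first theorem relates $\Sigma$ to the spectrum. It is contained in \cite{KLW} and will be reproved along the way.

\begin{thm}\label{t:free}
The set $\Sigma$ is a finite union of bounded open intervals. The spectrum of $L$ equals $\clos\Sigma$ and is purely absolutely continuous. In particular, $\sigma(L)\setminus\Sigma$ is finite.
\end{thm}

A real function $v$ on $V$ is \emph{radially label symmetric} if $v(x)$ depends only on $|x|$ and $a(x)$. We call a compact set $I\subset\R$ \emph{stable} if there is $\lambda>0$ such that
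\[
I\subseteq\ac(L+\lambda v)\qquad\text{and}\qquad I\cap\sing(L+\lambda v)=\emptyset
\]
for all radially label symmetric $v:V\to[-1,1]$. This is the conclusion of \cite[Theorem~2]{KLW}. Here is the main theorem.

\begin{thm}\label{t:main}
A compact set $I\subset\R$ is stable if and only if $I\subseteq\Sigma$.
\end{thm}

\textbf{Remarks.} (a) By Theorem~\ref{t:free}, the set $\Sigma$ is the interior of $\sigma(L)\setminus\{0\}$ with at most finitely many points removed. Each removed point is a common endpoint of two intervals of $\Sigma$. Thus, \cite[Theorem~2]{KLW} holds as printed precisely for those $M$ which have no such point.

(b) For $I\subseteq\Sigma$ and small $\lambda$, the proof shows that the diagonal Green functions of $L+\lambda v$ continue analytically across $I$.

(c) Stability fails on regular trees, see \cite[Appendix~A]{ASW}.

The points described in (a) do occur.

\begin{thm}\label{t:example}
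Let $M=\left(\begin{smallmatrix}5&4\\32&4\end{smallmatrix}\right)$. Then, $4$ is an interior point of $\sigma(L)$, but no compact set containing $4$ is stable.
\end{thm}

The result of \cite{KLW} on decaying potentials is not affected.

\begin{cor}
If $v$ is radially label symmetric and $v(x)\to0$ as $|x|\to\infty$, then $\ac(L+v)=\ac(L)$.
\end{cor}

\section{The Green function and a factorization}\label{s:green}

For bounded $v:V\to\R$, let $\mu_x$ be the spectral measure of $L+v$ for the vector $\delta_x$, and let
\[
G_x(z)=\langle\delta_x,(L+v-z)^{-1}\delta_x\rangle=\int\frac{d\mu_x(t)}{t-z}.
\]
We use the following standard fact, see \cite[Chapter~3]{Te}. If $\Im G_x(E+i\eta)$ is bounded for $E$ in an open interval $J$ and small $\eta>0$, then $\mu_x$ is absolutely continuous on $J$ with density $\pi^{-1}\lim_{\eta\downarrow0}\Im G_x(E+i\eta)$. If this holds for every $x$, then $J\cap\sing(L+v)=\emptyset$, since the $\delta_x$ form a basis.

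The next lemma recovers $G_x$ from a solution of the recursion
\begin{equation}\label{e:rec}
-\frac1{g(x)}=z-v(x)+\sum_{y\in S_x}g(y),\qquad x\in V.
\end{equation}
It is an operator form of the familiar product formulas on trees, cf.\ \cite[Proposition~3.1]{AW} and \cite[Proposition~2]{KLW}.

\begin{lemma}[Factorization]\label{l:factor}
Let $z\in\C$ and let $g:V\to\C\setminus\{0\}$ be a bounded solution of \eqref{e:rec}. Suppose that there are a bounded $w:V\to[0,\infty)$ and $\varepsilon>0$ with
\begin{equation}\label{e:weight}
\sum_{y\in S_x}|g(y)|^2w(y)\le w(x)-\varepsilon,\qquad x\in V.
\end{equation}
Then, $z\notin\sigma(L+v)$ and, with $o=x_0,\ldots,x_n=x$ the path from $o$ to $x$,
\begin{equation}\label{e:G}
G_x(z)=\sum_{m=0}^n g(x_m)\prod_{i=m+1}^n g(x_i)^2.
\end{equation}
Such $w$ and $\varepsilon$ exist whenever $z\in\h$ and $g$ takes values in $\h$.
\end{lemma}

\begin{proof}
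Define $B$ by $(B\varphi)(o)=0$ and $(B\varphi)(y)=\varphi(x)$ for $y\in S_x$. Then, $L=B+B^*$, and $B^*gB$ is multiplication by $x\mapsto\sum_{y\in S_x}g(y)$. By \eqref{e:rec}, the function $1/g$ is bounded and
\[
(1+B^*g)\,g^{-1}\,(1+gB)=g^{-1}+B+B^*+B^*gB=L+v-z.
\]
As $w\ge\varepsilon$, the norm given by $\|\varphi\|_w^2=\sum_xw(x)|\varphi(x)|^2$ is equivalent to that of $\ell^2(V)$. By \eqref{e:weight},
\[
\|gB\varphi\|_w^2=\sum_{x}|\varphi(x)|^2\sum_{y\in S_x}|g(y)|^2w(y)\le\Big(1-\frac{\varepsilon}{\sup w}\Big)\|\varphi\|_w^2.
\]
So, $1+gB$ has the bounded inverse $K=\sum_{m\ge0}(-gB)^m$. The same argument applies to $\bar g$. Hence, $1+B^*g=(1+\bar gB)^*$ is invertible as well, and its inverse is the transpose $K^{\top}$. Therefore,
\[
(L+v-z)^{-1}=K\,g\,K^{\top}.
\]
The non zero entries in row $x$ of $K$ are $K(x,x_m)=\prod_{i=m+1}^n(-g(x_i))$, $0\le m\le n$. This gives \eqref{e:G}.

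For the last statement take $w=\Im(-1/g)=\Im g/|g|^2$ and $\varepsilon=\Im z$. The imaginary part of \eqref{e:rec} is then \eqref{e:weight} with equality.
\end{proof}

\section{The polynomial system}\label{s:poly}

Every solution of \eqref{e:system} satisfies
\begin{equation}\label{e:im}
\frac{\Im h_j}{|h_j|^2}=\Im z+\sum_{k\in\A}M_{j,k}\Im h_k,\qquad j\in\A.
\end{equation}
We exploit this identity first inside and then outside of $\Sigma$.

\subsection{Energies in $\Sigma$}
The following lemma is where non regularity enters. Its final computation corresponds to \cite[Lemma~2]{KLW}.

\begin{lemma}[Spectral radius]\label{l:radius}
Let $E\in\Sigma$ and let $h\in\h^\A$ solve \eqref{e:system} with $z=E$. Then, all eigenvalues of $D=\diag(h_j^2)M$ have modulus less than one.
\end{lemma}

\begin{proof}
Put
\[
P_{j,k}=|h_j|^2M_{j,k}\frac{\Im h_k}{\Im h_j},\qquad \omega_j=\frac{h_j^2}{|h_j|^2}.
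\]
By \eqref{e:im}, the matrix $P$ is stochastic. Conjugation by $\diag(\Im h_j)$ turns $D$ into $\diag(\omega_j)P$. Assume that
\[
\kappa u_j=\omega_j\sum_{k}P_{j,k}u_k,\quad j\in\A,\qquad\text{with }|\kappa|\ge1,\quad\max_j|u_j|=1.
\]
If $|u_j|=1$, then the average $\sum_kP_{j,k}u_k$ of points of the closed unit disc has modulus at least one. Thus, all $u_k$ with $M_{j,k}>0$ coincide. By (M1), their common value is $u_j$. By (M2), repeating this argument shows that $u$ is constant. Hence, $\omega_j=\kappa$ for all $j$.

As $h_j\in\h$, it follows that $h_j=r_je^{i\theta}$ with $r_j>0$ and one angle $\theta\in(0,\pi)$. Now, \eqref{e:im} reads $\sum_kM_{j,k}r_k=1/r_j$, and \eqref{e:system} becomes
\[
E=-\frac{e^{-i\theta}}{r_j}-\frac{e^{i\theta}}{r_j}=-\frac{2\cos\theta}{r_j}.
\]
Since $E\ne0$, all $r_j$ equal one number $r$. But then every row sum of $M$ is $r^{-2}$, contrary to non regularity.
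\end{proof}

\subsection{Energies outside of $\Sigma$}
This subsection serves Theorem~\ref{t:free} and the converse part of Theorem~\ref{t:main} only. For $z\in\h$, let $\Gamma_j(z)\in\h$ be the Green function of $L$ at the root of the tree whose root has label $j$. Deleting this root leaves $M_{j,k}$ copies of the tree with root label $k$, for each $k$. So, by the Schur complement formula, $\Gamma(z)=(\Gamma_j(z))_{j\in\A}$ solves \eqref{e:system}. Except for its last assertion, the next lemma is taken from \cite[Lemmas~3 and~4]{KLW}.

\begin{lemma}[Real limits]\label{l:real}
We have $|\Gamma_j(z)|\le1$ for all $j\in\A$ and $z\in\h$. If $E\in\R\setminus(\Sigma\cup\{0\})$, then every accumulation point $h$ of $\Gamma(E+i\eta)$ as $\eta\downarrow0$ is a real solution of \eqref{e:system} with $z=E$. Moreover, $M\diag(h_k^2)$ has spectral radius at most one.
\end{lemma}

\begin{proof}
By \eqref{e:im} and (M1), $\Im\Gamma_j/|\Gamma_j|^2\ge\Im\Gamma_j>0$, which gives the bound. Passing to the limit in $\Gamma_j\cdot(z+\sum_kM_{j,k}\Gamma_k)=-1$, we find that $h$ has no zero component and solves \eqref{e:system}. All $\Im h_k$ are non negative, and $\Im h_j=0$ for some $j$ since $E\notin\Sigma$. By \eqref{e:im}, we get $\Im h_k=0$ whenever $M_{j,k}>0$. By (M2), $h$ is real.

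Finally, let $w_j=\Im\Gamma_j/|\Gamma_j|^2>0$. By \eqref{e:im}, the non negative matrix $M\diag(|\Gamma_k|^2)$ maps $w$ to a componentwise smaller vector. So, it has norm at most one with respect to $u\mapsto\max_j|u_j|/w_j$, and hence spectral radius at most one. The spectral radius of a matrix is continuous, and the claim follows.
\end{proof}

\section{Inverting the recursion map}\label{s:map}

Let $X=\ell^\infty(\N_0\times\A)$ be the complex Banach algebra with pointwise operations. Numbers and vectors in $\C^\A$ are regarded as elements of $X$ which do not depend on $n\in\N_0$. On the open set $U=\{g\in X\mid\inf\Im g>0\}$ we define the holomorphic map
\[
F(g)=-\frac1g-\tau g,\qquad\text{where}\quad(\tau g)_{n,j}=\sum_{k\in\A}M_{j,k}\,g_{n+1,k}.
\]
If $v\in X$ is real and $F(g)=z-v$, then $x\mapsto g_{|x|,a(x)}$ solves \eqref{e:rec} for the potential $x\mapsto v_{|x|,a(x)}$.

Recall the inverse function theorem \cite[Chapter~X]{Di}: a holomorphic map between open subsets of complex Banach spaces whose derivative at a point has a bounded inverse restricts to a biholomorphic map between neighborhoods of that point and its image.

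\begin{prop}[Local inverse]\label{p:inverse}
For every $E\in\Sigma$ there are $r>0$ and a holomorphic map
\[
\Psi:\{\zeta\in X\mid\|\zeta-E\|<2r\}\longrightarrow U\qquad\text{with}\qquad F(\Psi(\zeta))=\zeta.
\]
\end{prop}

\begin{proof}
Let $h$ and $D$ be as in Lemma~\ref{l:radius}. Then, $h\in U$, $F(h)=E$ and
\[
F'(h)=h^{-2}-\tau=h^{-2}(1-h^2\tau).
\]
Viewing $u\in X$ as a sequence of vectors $u_n\in\C^\A$, we have $((h^2\tau)^mu)_n=D^mu_{n+m}$. Thus, $\|(h^2\tau)^m\|\le\|D^m\|$, where $\C^\A$ carries the maximum norm. By Lemma~\ref{l:radius}, these norms are summable. Hence, $1-h^2\tau$ is inverted by its Neumann series, and the inverse function theorem applies.
\end{proof}

\section{Proof of the theorems}\label{s:proofs}

\subsection{Stability}

\begin{proof}[Proof of Theorem~\ref{t:main}, sufficiency]
Let $E\in\Sigma$ and take $r$ and $\Psi$ from Proposition~\ref{p:inverse}. Let $v$ be radially label symmetric with $|v|\le r$. We view $v$ as an element of $X$, giving it the value zero at pairs $(n,j)$ which belong to no vertex. For $|z-E|<r$ set
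\[
g_z(x)=\Psi(z-v)_{|x|,a(x)}.
\]
This is a bounded solution of \eqref{e:rec} with values in $\h$, and each $g_z(x)$ is holomorphic in $z$ on the whole disc $|z-E|<r$. For $\Im z>0$, Lemma~\ref{l:factor} expresses $G_x(z)$ as a polynomial in finitely many values of $g_z$. So, every $G_x$ continues holomorphically to the disc, and the continuation of $G_o$ is $g_z(o)\in\h$. Consequently, on $J=(E-r,E+r)$ every $\mu_x$ is absolutely continuous and $\mu_o$ has a positive density. That is,
\begin{equation}\label{e:local}
J\subseteq\ac(L+v)\qquad\text{and}\qquad J\cap\sing(L+v)=\emptyset.
\end{equation}
A compact $I\subseteq\Sigma$ is covered by finitely many such intervals. Take $\lambda$ to be the smallest of their radii.
\end{proof}

\subsection{Opening a gap}

\begin{proof}[Proof of Theorem~\ref{t:main}, necessity]
Let $E\in\R\setminus\Sigma$. It suffices to find radially label symmetric $v$ of arbitrarily small supremum norm with $E\notin\sigma(L+v)$.

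\emph{Case 1: $E=0$.} The potential $v(x)=\varepsilon(-1)^{|x|}$, $\varepsilon>0$, anticommutes with $L$. Hence, $(L+v)^2=L^2+\varepsilon^2\ge\varepsilon^2$.

\emph{Case 2: $E\ne0$.} Take a real solution $h$ from Lemma~\ref{l:real}. For $0<s<1$ put
\[
g_j=sh_j,\qquad v_j=E+\frac1{g_j}+\sum_kM_{j,k}g_k.
\]
Then, $v_j$ is real and tends to zero as $s\to1$. The matrix $Q=M\diag(g_k^2)$ is non negative and has spectral radius at most $s^2$. So, with $\mathbf 1=(1,\ldots,1)$, the vector $w=\sum_{m\ge0}Q^m\mathbf 1$ is positive and satisfies $Qw=w-\mathbf 1$. Regard $g$, $v$ and $w$ as functions on $V$ via the labels. They satisfy \eqref{e:rec} with $z=E$ and \eqref{e:weight} with $\varepsilon=1$. By Lemma~\ref{l:factor}, $E\notin\sigma(L+v)$.
\end{proof}

\subsection{The free operator and decaying potentials}

\begin{proof}[Proof of Theorem~\ref{t:free}]
Apply Lemma~\ref{l:factor} with $v=0$ and $g(x)=\Gamma_{a(x)}(z)$. By \eqref{e:G} and Lemma~\ref{l:real}, we have $|G_x|\le|x|+1$ on $\h$. Thus, the spectrum is purely absolutely continuous. As \eqref{e:G} has real coefficients, Lemma~\ref{l:real} also gives $\Im G_x(E+i\eta)\to0$ as $\eta\downarrow0$ for real $E\notin\Sigma\cup\{0\}$. So, all $\mu_x$ are carried by $\Sigma$, and $\sigma(L)\subseteq\clos\Sigma$. The reverse inclusion follows from \eqref{e:local} with $v=0$. In particular, $\Sigma$ is bounded.

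By \eqref{e:local}, each point of $\Sigma$ has a stable compact neighborhood, which lies in $\Sigma$ by Theorem~\ref{t:main}. Hence, $\Sigma$ is open. After clearing denominators in \eqref{e:system}, we see that $\Sigma$ is the projection to $\R$ of a set defined by finitely many polynomial equations and inequalities in $(E,\Re h,\Im h)$. By the Tarski--Seidenberg theorem \cite[Chapter~2]{BCR}, any such projection is a finite union of points and intervals.
\end{proof}

\begin{proof}[Proof of the Corollary]
We argue as in \cite{KLW}. Since $v$ is a compact operator, $\ac(L+v)\subseteq\sigma_{\mathrm{ess}}(L)=\clos\Sigma$. Conversely, let $E\in\Sigma$. By Theorem~\ref{t:main}, $E\in\ac(L+v1_{\{|x|>n\}})$ for large $n$. Self-adjoint perturbations of finite rank preserve the absolutely continuous spectrum (Kato--Rosenblum theorem), so $E\in\ac(L+v)$. Taking closures and using Theorem~\ref{t:free}, we obtain the statement.
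\end{proof}

\subsection{Two touching bands}

\begin{proof}[Proof of Theorem~\ref{t:example}]
The matrix satisfies (M1) and (M2), and its row sums are $9$ and $36$. Subtracting the two equations in \eqref{e:system}, we see that the system is equivalent to
\[
-\frac1{h_2}=27h_1-\frac1{h_1},\qquad z=R(h_1),\qquad\text{where}\quad R(\xi)=-\frac1\xi-5\xi+\frac{4\xi}{27\xi^2-1}.
\]
The first equation assigns to each $h_1\in\h$ a point $h_2\in\h$, and $R$ has real coefficients. Therefore, a real $E\ne0$ lies in $\Sigma$ if and only if $R(\xi)=E$ has a non real solution. Multiplying out, one finds
\[
R(\xi)-4=\frac{(1+3\xi)^3(1-5\xi)}{\xi(27\xi^2-1)}.
\]
All zeros of this function are real. Thus, $4\notin\Sigma$, and by Theorem~\ref{t:main} no compact set containing $4$ is stable.

On the other hand, $R-4$ has a triple zero at $-1/3$. Choose a disc around $-1/3$ so small that $R$ is holomorphic on it and strictly monotone on its real diameter. For real $E\ne4$ close to $4$, the equation $R(\xi)=E$ has three distinct solutions in this disc, and at most one of them is real. So, $\Sigma$ contains a punctured neighborhood of $4$. As $\sigma(L)=\clos\Sigma$, the energy $4$ is an interior point of $\sigma(L)$.
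\end{proof}

\textbf{Remark.} The gap in this example can be checked directly. For $0<s<1$, the label dependent functions
\[
g=\Big(-\frac s3,\ \frac s6\Big),\qquad v=\Big(4-\frac3s-s,\ \ 4+\frac6s-10s\Big),\qquad w=(1,4)
\]
satisfy \eqref{e:rec} with $z=4$ and \eqref{e:weight} with $\varepsilon=1-s^2$. Hence, $4\notin\sigma(L+v)$ by Lemma~\ref{l:factor}, although $v\to0$ as $s\to1$.

\end{document}
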